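# Market Clearing under Arbitrary Choice in Matching Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite admissions market has cut-offs that clear it exactly, whatever the applicants' choice behavior. When applicants maximize preferences, this statement is the Gale–Shapley theorem. We prove it without assuming any consistency of choice across menus. The result extends to institutions with general consistent choice rules if, and in the maximal domain sense only if, those rules are substitutable and size monotone. The proofs rest on a new fixed-point theorem for integer-valued maps. Non-standard choice does make the cut-offs hard to find: the problem is PPAD-complete and requires exponential communication.

## 1 Introduction

This paper asks how rational applicants must be for an admissions market to clear. Each institution posts a cut-off, and each applicant chooses among the institutions whose cut-offs she meets. The market clears if no institution is overfull and no institution with an empty seat has excluded an acceptable applicant. For preference maximizers, such cut-offs exist by Gale and Shapley (1962). The classical argument uses the fact that an additional offer can only draw an applicant away from her other offers. This fails in familiar situations.

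**(i) Decoy Offers.** An offer from an inferior program can make a similar program look more attractive (Huber, Payne and Puto 1982). Lowering one cut-off then raises demand elsewhere.

**(ii) Family Decisions.** A family that votes over its offers may have cyclic binary choices. An offer that the family declines can decide the contest between two others.

**(iii) Offers as Leverage.** A fully rational candidate may use one offer to negotiate the terms of another. The value of a position then depends on her whole menu.

Caspari and Khanna (2024) model such behavior with choice functions. They define stability through binary comparisons and determine exactly which choice functions guarantee it. They also study a mechanism in which institutions post cut-offs simultaneously, and find that its stability requires path independence, that is, preference maximization. They leave open what can be achieved when outcomes are judged by choices from the menus that participants face.

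We show that, when these menus are set by cut-offs, existence requires no assumption on the applicants at all.

Section 2 sets up the model and Section 3 states the existence theorem. Section 4 finds its exact scope among general choice rules. Section 5 concerns mechanisms for finding the cut-offs, and Section 6 discusses interpretation and limits. Proofs are in the Appendix.

### 1.1 Model and Contributions

Institutions have capacities and strict priorities. Each individual has an arbitrary function that selects at most one institution from each menu. Theorem 1 states that market-clearing cut-offs always exist. The market is finite, the cut-offs are deterministic, and no capacity is adjusted.

The proof starts from a simple observation. Moving one cut-off by one rank changes the menu of one person. However she reacts, she vacates at most one seat and takes at most one seat. Lemma 1 shows that this property alone forces an integer solution.

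We then allow general choice rules for institutions, such as reserves, and multi-unit demand for individuals. The market can be cleared whenever institutions are substitutable and size monotone and each individual responds to a new offer by at most one swap (Theorem 2). None of these conditions can be relaxed, even for a single participant, as long as institutions' rules are consistent (Theorem 3). Size monotonicity, which is unnecessary for existence with rational applicants, thus becomes necessary once their behavior is unrestricted.

Finally, finding the cut-offs is PPAD-complete, even if nobody can receive more than two offers (Theorem 4). With $m$ institutions and polynomially many individuals, every mechanism needs $2^{\Omega(m)}$ bits of communication in the worst case, whatever its reporting language (Theorem 5).

### 1.2 Related Literature

Two lines of work obtain existence beyond standard preferences.

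1. *Weaker axioms in finite markets.* Caspari and Khanna (2024) require acyclic binary choices. Fleiner and Jankó (2014) study stable score limits without path independence, using substitutability and Tarski's theorem. Bando, Hirai and Imamura (2025) and Bansal, Bhattacharya and Khare (2026) replace consistency by other axioms and also retain substitutability. The stability notions vary across these papers, but each restricts how choices from different menus are related.

2. *Continuum, random or approximate clearing.* Azevedo and Leshno (2016) develop the cut-off description of stability; see also Balinski and Sönmez (1999). Immorlica, Leshno, Lo and Lucier (2020) obtain clearing cut-offs for a continuum of students whose learning depends on their menus. Ho (2025) randomizes offers to marginal students and clears the market in expectation. Budish (2011) and Nguyen and Vohra (2018) round fractional solutions and adjust capacities. To our knowledge, exact clearing in finite markets with unrestricted choice has not been established before.

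Judging an outcome by whether it is chosen from an opportunity set follows de Clippel (2014). Our conditions on institutions are those of Alkan and Gale (2003) and Hatfield and Milgrom (2005).

Combining a fixed point with unimodularity is an established method for markets with money (Danilov, Koshevoy and Murota 2001; Baldwin and Klemperer 2019). It also yields stable matchings in unimodular hypergraphs with ordinal preferences, which Csáji (2026) shows are PPAD-complete to find. We apply unimodularity to the increments of a map, with no preferences in the background. The discrete fixed-point theorem of Iimura, Murota and Tamura (2005) requires that no coordinate of the displacement take both signs on a unit cube. Excess demand in our markets need not satisfy that condition.

## 2 Model

An **admissions problem** consists of:

1. finite sets $I$ of individuals and $S$ of institutions;
2. for each $s\in S$, a capacity $q_s\ge1$, a set $I_s\subseteq I$ of individuals acceptable to $s$, and a strict linear priority order $\pi_s$ on $I_s$;
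3. for each $i\in I$, a **choice function** $C_i:2^S\to2^S$ with $C_i(M)\subseteq M$ and $|C_i(M)|\le1$ for every menu $M$.

These are the primitives of Caspari and Khanna (2024).

An **offer profile** is a list $A=(A_s)_{s\in S}$ with $A_s\subseteq I_s$. It is **fair** if $j\in A_s$ and $i\mathrel{\pi_s}j$ imply $i\in A_s$. With linear priorities, a fair offer profile is the same thing as a list of cut-offs. The profile determines menus, choices and enrollments:
$$M_i(A)=\{s:i\in A_s\},\qquad \mu_A(i)=C_i(M_i(A)),\qquad \mu_A(s)=\{i:s\in\mu_A(i)\}.$$

The profile **clears the market** if it is fair and, for every $s$,
$$|\mu_A(s)|\le q_s,\qquad\text{and}\qquad |\mu_A(s)|<q_s\ \Longrightarrow\ A_s=I_s. \tag{1}$$
In that case $\mu_A$ is a **matching**: each individual holds at most one seat, and each institution enrolls at most $q_s$ individuals, all acceptable to it.

## 3 Market-Clearing Cut-offs

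### 3.1 Existence under Arbitrary Choice

Let $e_1,\dots,e_d$ be the unit vectors of $\mathbb R^d$, and put $e_0=0$. A vector is **elementary** if it equals $e_a-e_b$ for some $a,b\in\{0,\dots,d\}$. In particular, $0$ and $\pm e_a$ are elementary.

**Lemma 1.** *Let $F:\{0,\dots,L\}^d\to\mathbb Z^d$. Suppose that $F(z+e_x)-F(z)$ is elementary whenever both points are in the domain. Then there is a point $z^*$ in the domain such that, for every coordinate $x$,*
$$F_x(z^*)>0\ \Longrightarrow\ z^*_x=L,\qquad F_x(z^*)<0\ \Longrightarrow\ z^*_x=0.$$

The lemma assumes no monotonicity. A step in one coordinate may raise any coordinate of $F$ and lower any other. Taking $z$ to be the numbers of offers and $F$ to be excess supply gives the main result.

**Theorem 1.** *Every admissions problem has market-clearing cut-offs.*

Deferred acceptance does not prove this. Suppose each individual proposes to her choice among the institutions that have not rejected her. Her final menu may then contain institutions whose cut-offs she misses. Once these are removed, she may choose differently.

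### 3.2 Relation to Stability

Institution $s$ is **attainable** for $i$ at a matching $\mu$ if $i\in I_s$ and fewer than $q_s$ members of $\mu(s)$ have higher priority than $i$. The attainable institutions are her own and those willing to block with her.

**Proposition 1.**

1. *If $A$ clears the market, then $M_i(A)$ contains every institution attainable for $i$ at $\mu_A$.*
2. *A matching that gives every individual her choice from her attainable institutions is induced by market-clearing cut-offs.*
3. *If every individual maximizes a strict preference over $S\cup\{\varnothing\}$, then market-clearing cut-offs induce exactly the stable matchings.*

By part 1, any other institution that would take an individual has made her an offer, which she has declined. Part 3 is known (Azevedo and Leshno 2016), and it shows that Theorem 1 contains the Gale–Shapley existence theorem.

One cannot require in Theorem 1 that menus consist of attainable institutions only.

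**Example 1 (A Necessary Decoy).** Institutions $a$ and $b$ have one seat each, with $i\mathrel{\pi_a}j$ and $j\mathrel{\pi_b}i$. Individual $j$ prefers $a$ to $b$ and $b$ to nothing. Individual $i$ chooses $a$ from $\{a,b\}$ and nothing from any other menu. To clear the market, each institution must make at least one offer. This leaves four profiles.

| $A_a$ | $A_b$ | $i$ chooses | $j$ chooses | Outcome |
|---|---|---|---|---|
| $\{i\}$ | $\{j\}$ | nothing | $b$ | $a$ is vacant and excludes $j$ |
| $\{i,j\}$ | $\{j\}$ | nothing | $a$ | $b$ is vacant and excludes $i$ |
| $\{i,j\}$ | $\{i,j\}$ | $a$ | $a$ | $a$ is overfull |
| $\{i\}$ | $\{i,j\}$ | $a$ | $b$ | the market clears |

In the last row, only $a$ is attainable for $i$, and $C_i(\{a\})=\varnothing$. By Proposition 1, no matching gives both individuals their choices from their attainable institutions.

## 4 General Choice Rules

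A **general admissions problem** differs from an admissions problem in two ways. First, $C_i(M)$ may be any subset of $M$. Second, institution $s$ has a **choice rule** $Ch_s$, with $Ch_s(J)\subseteq J$ for $J\subseteq I_s$, and $\pi_s$ is any strict partial order on $I_s$ that the rule **respects**:
$$i\mathrel{\pi_s}j,\quad i\in J,\quad j\in Ch_s(J)\quad\Longrightarrow\quad i\in Ch_s(J).$$
For example, a rule that reserves seats for certain groups respects merit within each group. Fair offers then amount to one cut-off per group.

An offer profile **clears the market** if it is fair and, for every $s$,
$$Ch_s\big(\mu_A(s)\cup(I_s\setminus A_s)\big)=\mu_A(s). \tag{2}$$
Thus $s$ would keep exactly its class if everyone it excluded were to apply. If $\pi_s$ is linear and $Ch_s$ selects the highest-priority applicants up to capacity, then (1) and (2) agree on fair profiles.

We use three standard properties. For $J'\subseteq J\subseteq I_s$, the rule $Ch_s$ is

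- **substitutable** if $Ch_s(J)\cap J'\subseteq Ch_s(J')$;
- **size monotone** if $|Ch_s(J')|\le|Ch_s(J)|$;
- **consistent** if $Ch_s(J)\subseteq J'$ implies $Ch_s(J')=Ch_s(J)$.

The first two together imply the third.

A choice function $C_i$ is **single-swap** if, for every menu $M$ and every $s\notin M$,
$$|C_i(M\cup\{s\})\setminus C_i(M)|\le1\qquad\text{and}\qquad|C_i(M)\setminus C_i(M\cup\{s\})|\le1.$$
The institution she adds need not be $s$. Every unit-demand choice function is single-swap, as is every substitutable and size monotone one.

**Theorem 2.** *If all choice rules are substitutable and size monotone, and all choice functions are single-swap, then some offer profile clears the market.*

Call an institution **simple** if it has one seat and fills it by a linear priority order.

**Theorem 3.** *Fix $I$ and $S$ with $|I|\ge4$ and $|S|\ge2$. Suppose we are given either*

1. *one institution with a consistent choice rule that fails substitutability or size monotonicity, or*
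2. *one individual whose choice function is not single-swap.*

*Then this participant belongs to a general admissions problem that no offer profile clears. All other institutions in this problem are simple, and all other individuals have unit demand.*

Hence, among domains that have consistent institutional rules and contain all simple institutions and all unit-demand individuals, the domain of Theorem 2 is the largest that guarantees market clearing.

## 5 Application

Dynamic admissions mechanisms post cut-offs, observe choices, and revise. Theorem 1 guarantees that there is always an outcome for such a mechanism to find. We now ask whether it can be found quickly.

Our hard instances lie inside the domain of Caspari and Khanna (2024), which we recall. Institution $s$ is **acceptable** to $i$ if $C_i(\{s\})=\{s\}$, and $s$ **beats** $t\ne s$ if $C_i(\{s,t\})=\{s\}$. The function $C_i$ is **weakly acyclic** if this relation has no cycle among acceptable institutions. It is **acceptable-consistent** if no unacceptable institution beats an acceptable one.

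**Theorem 4.** *Finding market-clearing cut-offs in an admissions problem, with choice functions given by Boolean circuits, is PPAD-complete. It remains PPAD-hard when every institution has one seat, every individual is acceptable to at most two institutions, and all choice functions are weakly acyclic and acceptable-consistent.*

The next bound needs no complexity assumption. In a **protocol**, priorities and capacities are public and each individual knows her own choice function. Individuals broadcast messages as instructed, possibly using shared random numbers. The messages and random numbers determine the output.

**Theorem 5.** *There are constants $c,c'>0$ such that the following holds for all large $m$. Suppose a protocol finds market-clearing cut-offs with probability at least $3/4$ in every admissions problem with $m$ institutions and at most $c'm^2\log m$ individuals. Then it uses at least $2^{cm}$ bits in the worst case. This remains true if all choice functions are weakly acyclic and acceptable-consistent.*

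Reporting every choice function in full takes $2^m\,\mathrm{poly}(m)$ bits in these markets, so the communication cost is $2^{\Theta(m)}$. A round in which everyone chooses from one menu conveys only $\mathrm{poly}(m)$ bits. Any mechanism that finds clearing cut-offs through such rounds therefore needs exponentially many of them in the worst case, whether it moves cut-offs simultaneously or one at a time.

## 6 Discussion

**Binary comparisons versus actual menus.** Caspari and Khanna (2024) call a matching pairwise stable if assignments are acceptable and nobody would choose another attainable institution when offered only that institution and her assignment. Such a matching may not exist. Theorem 1 does not contradict this, since it concerns choice from the whole menu. It does imply their existence result. Given weakly acyclic and acceptable-consistent functions, let each individual select an unbeaten acceptable institution from her menu, or nothing if none is acceptable. By Proposition 1, clearing cut-offs for these selections induce a pairwise stable matching. A designer may likewise substitute any other rule for selecting from a menu, and the market can still be cleared.

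**Incentives.** Our results concern individuals who take cut-offs as given. They do not provide incentive compatibility in the binary sense of Caspari and Khanna. A lone applicant who is acceptable everywhere must receive $C_i(S)$, even if another institution beats it. Whether clearing cut-offs can be selected so that no preference maximizer gains from misreporting, whatever the others' behavior, is left open.

**Ties.** Strict priorities allow a cut-off to pass one person at a time. Ties in priority may be broken arbitrarily. If tied applicants must receive the same offers, exact clearing can fail already with two rational applicants and one seat.

## 7 Conclusion

The existence of market-clearing cut-offs does not depend on applicants' rationality. It depends on each applicant moving at most one seat in response to an offer, and on institutions being substitutable and size monotone. Rationality matters for finding the cut-offs: deferred acceptance does so quickly for preference maximizers, whereas no mechanism can do so quickly for all choice functions.

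## References

Alkan, A., and D. Gale (2003). Stable schedule matching under revealed preference. *Journal of Economic Theory* 112.

Azevedo, E., and J. Leshno (2016). A supply and demand framework for two-sided matching markets. *Journal of Political Economy* 124.

Babichenko, Y., and A. Rubinstein (2017). Communication complexity of approximate Nash equilibria. *STOC*. arXiv:1608.06580.

Baldwin, E., and P. Klemperer (2019). Understanding preferences: "demand types", and the existence of equilibrium with indivisibilities. *Econometrica* 87.

Balinski, M., and T. Sönmez (1999). A tale of two mechanisms: student placement. *Journal of Economic Theory* 84.

Bando, K., T. Hirai, and K. Imamura (2025). Stable matching under inconsistent choice functions. Working paper UTMD-075.

Bansal, V., M. Bhattacharya, and O. Khare (2026). Stable matching with choice correspondences: beyond path independence. arXiv:2603.23038.

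Budish, E. (2011). The combinatorial assignment problem. *Journal of Political Economy* 119.

Caspari, G., and M. Khanna (2024). Non-standard choice in matching markets. arXiv preprint, first posted November 2021.

Csáji, G. (2026). Finding integral stable matchings is PPAD-complete. arXiv:2611.28976.

Danilov, V., G. Koshevoy, and K. Murota (2001). Discrete convexity and equilibria in economies with indivisible goods and money. *Mathematical Social Sciences* 41.

de Clippel, G. (2014). Behavioral implementation. *American Economic Review* 104.

Deligkas, A., J. Fearnley, A. Hollender, and T. Melissourgos (2022). Pure-Circuit: strong inapproximability for PPAD. *FOCS*. arXiv:2209.15149.

Etessami, K., and M. Yannakakis (2010). On the complexity of Nash equilibria and other fixed points. *SIAM Journal on Computing* 39.

Fleiner, T., and Z. Jankó (2014). Choice function-based two-sided markets. *Algorithms* 7.

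Gale, D., and L. Shapley (1962). College admissions and the stability of marriage. *American Mathematical Monthly* 69.

Hatfield, J., and P. Milgrom (2005). Matching with contracts. *American Economic Review* 95.

Ho, Y.-T. (2025). Matching under preference uncertainty. arXiv:2511.09988.

Huber, J., J. Payne, and C. Puto (1982). Adding asymmetrically dominated alternatives. *Journal of Consumer Research* 9.

Iimura, T., K. Murota, and A. Tamura (2005). Discrete fixed point theorem reconsidered. *Journal of Mathematical Economics* 41.

Immorlica, N., J. Leshno, I. Lo, and B. Lucier (2020). Information acquisition in matching markets: the role of price discovery. Working paper.

Newman, I. (1991). Private vs. common random bits in communication complexity. *Information Processing Letters* 39.

Nguyen, T., and R. Vohra (2018). Near-feasible stable matchings with couples. *American Economic Review* 108.

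## A Mathematical Appendix and Proofs

We write $[d]=\{1,\dots,d\}$, $\mathbf 1_B$ for the indicator vector of $B$, $\mathbf 1$ for the all-ones vector, and $J+x$ for $J\cup\{x\}$. For a vector $v$, let $v(J)=\sum_{x\in J}v_x$.

### Lemma 1

We prove a stronger statement, which Theorem 2 also needs. Let $\succ$ be a strict partial order on $[d]$, let $L$ be a positive integer, and put
$$Q=\{z\in[0,L]^d:\ z_x\le z_u\text{ whenever }x\succ u\}.$$
A non-empty set $B\subseteq[d]$ is **linked at** $z$ if $z$ is constant on $B$ and $B$ induces a connected subgraph of the comparability graph of $\succ$.

**Lemma 2.** *Let $F:Q\cap\mathbb Z^d\to\mathbb Z^d$. Suppose that $F(z+\mathbf 1_B)-F(z)$ is elementary whenever $z$ and $z+\mathbf 1_B$ are integer points of $Q$ and $B$ is linked at $z$. Then there is an integer point $z^*\in Q$ with*
$$F(z^*)\cdot(z'-z^*)\le0\qquad\text{for all }z'\in Q. \tag{3}$$

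When $\succ$ is empty, $Q$ is a box and linked sets are singletons. Lemma 1 follows by varying one coordinate of $z^*$ at a time in (3).

*Proof.* The normal cone of $Q$ at $z$ is the set of vectors $\nu$ with $\nu\cdot(z'-z)\le0$ for all $z'\in Q$. It is generated by the outward normals of the constraints that are tight at $z$. These normals are $e_x-e_u$ (if $x\succ u$ and $z_x=z_u$), $-e_x$ (if $z_x=0$), and $e_x$ (if $z_x=L$). All are elementary.

**Step 1. A perturbed continuous solution.** Extend $F$ by the usual Freudenthal–Kuhn interpolation,
$$\hat F(z)=\int_0^1F(\lfloor z+t\mathbf 1\rfloor)\,dt,\qquad z\in Q.$$
For $t\in[0,1)$ the point $\lfloor z+t\mathbf 1\rfloor$ lies in $Q$. The integrands for $z$ and $z'$ differ on a set of measure at most $\|z-z'\|_1$, so $\hat F$ is continuous.

Fix any $\delta\in(0,\frac1{2d})^d$, and let $\Pi$ be the Euclidean projection onto $Q$. By Brouwer's theorem, $z\mapsto\Pi(z+\hat F(z)+\delta)$ has a fixed point $z\in Q$. Equivalently,
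$$\hat F(z)+\delta\ \text{ lies in the normal cone of }Q\text{ at }z. \tag{4}$$
We show that, for any $z$ satisfying (4), rounding each coordinate to the nearest integer gives a solution of (3).

**Step 2. An expansion in at most $d$ elementary vectors.** Join $x$ and $u$ whenever $x\succ u$ and $z_x=z_u$. The vector $z$ is constant on each component of this graph. Let $B_1,\dots,B_k$ be the components on which $z$ is not an integer, ordered so that their fractional parts satisfy $f_1\ge\dots\ge f_k$. Put
$$z^j=\lfloor z\rfloor+\mathbf 1_{B_1}+\dots+\mathbf 1_{B_j},\qquad 0\le j\le k.$$

Every constraint tight at $z$ is tight at each $z^j$. Moreover, $z^j\in Q$. The bounds $0\le z^j\le L\mathbf 1$ are clear, so consider $x\succ u$ with $z_x<z_u$. If $\lfloor z_x\rfloor<\lfloor z_u\rfloor$, then $z^j_x\le z^j_u$. If the floors are equal, $u$ has the larger fractional part, so $x$ is never raised before $u$.

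Since $B_j$ is linked at $z^{j-1}$, the vector $g_j=F(z^j)-F(z^{j-1})$ is elementary. In the integral defining $\hat F(z)$, the coordinates in $B_j$ are raised exactly when $t\ge1-f_j$. Hence
$$\hat F(z)=F(z^0)+\sum_{j=1}^kf_jg_j.$$

All tight normals are orthogonal to the $k$ independent vectors $\mathbf 1_{B_j}$. By (4) and Carathéodory's theorem for cones, $\hat F(z)+\delta=\sum_{l=1}^r\lambda_ln_l$, where the $n_l$ are tight normals, $\lambda_l\ge0$, and $r\le d-k$. Therefore
$$F(z^0)+\delta=\sum_{l=1}^r\lambda_ln_l-\sum_{j=1}^kf_jg_j. \tag{5}$$

**Step 3. These vectors form a tree.** View each of the $r+k\le d$ vectors $e_a-e_b$ on the right of (5) as an edge $ab$ on the vertex set $\{0,\dots,d\}$. A zero vector is a loop.

Let $J\subseteq[d]$ be non-empty. Since $F(z^0)(J)$ is an integer and $0<\delta(J)<\frac12$, the coordinates of the left side of (5) have a non-zero sum over $J$. So some edge has exactly one endpoint in $J$. The graph is therefore connected. It has $d+1$ vertices and at most $d$ edges, so it is a tree, and its edge vectors form a basis of $\mathbb R^d$.

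**Step 4. Rounding.** Delete an edge of the tree, and let $J$ be the side that does not contain $0$. Summing coordinates over $J$ shows that the coefficient of this edge in the expansion of any vector $v$ is $\pm v(J)$, with a sign independent of $v$. So the coefficients of $F(z^0)$ are integers, and each differs by less than $\frac12$ from the corresponding coefficient in (5). Writing a bar for the nearest integer, we obtain
$$F(z^0)=\sum_l\bar\lambda_ln_l-\sum_j\bar f_jg_j.$$
Here $\bar\lambda_l\ge0$, and $\bar f_1\ge\dots\ge\bar f_k$ all lie in $\{0,1\}$. Let $h$ be the number of ones among them. Then
$$F(z^h)=F(z^0)+g_1+\dots+g_h=\sum_l\bar\lambda_ln_l.$$
Each $n_l$ is the normal of a constraint tight at $z^h$. So $z^*=z^h$, which is the rounding of $z$, satisfies (3). ∎

### Theorem 1

*Proof.* Let $L=|I|$. For $z\in\{0,\dots,L\}^S$, let $A_s(z)$ consist of the first $\min\{z_s,|I_s|\}$ individuals in $\pi_s$, and put
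$$F_s(z)=q_s-|\mu_{A(z)}(s)|.$$
Raising one coordinate of $z$ by one changes at most one individual's menu. She leaves at most one institution and joins at most one, so $F$ changes by an elementary vector.

Take $z^*$ from Lemma 1. If $F_s(z^*)<0$, then $z_s^*=0$. But then nobody enrolls at $s$ and $F_s(z^*)=q_s>0$, a contradiction. If $F_s(z^*)>0$, then $z_s^*=L$, so $A_s(z^*)=I_s$. Thus $A(z^*)$ satisfies (1). ∎

### Proposition 1

*Proof.* **Part 1.** If $i\in I_s\setminus A_s$, then $s$ is full by (1). By fairness, all its students have higher priority than $i$. So $s$ is not attainable for $i$.

**Part 2.** Given such a matching $\mu$, let $A_s$ be the set of individuals for whom $s$ is attainable. This profile is fair, and $A_s=I_s$ whenever $s$ has a vacancy. By hypothesis $\mu_A=\mu$, so $A$ clears the market.

**Part 3.** With preferences, a matching is stable exactly when it gives each individual her best option among her attainable institutions and $\varnothing$. Part 1 shows that clearing cut-offs induce such a matching. Part 2 gives the converse. ∎

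### Theorem 2

*Proof.* Let $X=\{(i,s):i\in I_s\}$, which we may assume is non-empty. Order $X$ by $(i,s)\succ(j,s)$ if $i\mathrel{\pi_s}j$. Identify $X$ with $[d]$ in such a way that $x\succ u$ implies $x>u$.

For $W\subseteq X$, let $H(W)$ be the set of pairs selected when each institution applies its rule to its own pairs in $W$. Let $R(W)=W\setminus H(W)$. Let $D(W)$ be the set of pairs selected when each individual applies her choice function to her own pairs in $W$.

**Step 1. Increments on the institutions' side.** For $x\notin W$, substitutability gives $R(W)\subseteq R(W+x)$, and size monotonicity gives $|R(W+x)|\le|R(W)|+1$. Thus
$$\mathbf 1_{R(W+x)}-\mathbf 1_{R(W)}=e_y\quad\text{for some }y\in\{0,\dots,d\}. \tag{6}$$
For $Y,P\subseteq X$, define
$$G(Y,P)=\mathbf 1_Y-\mathbf 1_{H(Y\cup P)}=\mathbf 1_Y-\mathbf 1_{Y\cup P}+\mathbf 1_{R(Y\cup P)}.$$
By (6), this map has two properties.

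(a) Adding a new element $x$ to $Y$ changes $G$ by some $e_y$ with $y\in\{0,\dots,d\}$. If $x\in P$, then $y=x$; otherwise $y$ comes from (6).

(b) Adding a new element $x$ to $P$ changes $G$ by an elementary vector. The change is $0$ if $x\in Y$, and $e_y-e_x$ otherwise.

Suppose that $|Y\setminus Y'|\le1$ and $|Y'\setminus Y|\le1$. Comparing both sets with $Y\cap Y'$ and using (a), we see that $G(Y',P)-G(Y,P)$ is elementary.

**Step 2. The map.** Define $Q$ from $\succ$ with $L=2d$. For an integer point $z\in Q$, put
$$N(z)=\{x:z_x\ge2x\},\qquad P(z)=\{x:z_x\ge2x-1\},$$
$$Y(z)=D(X\setminus N(z)),\qquad F(z)=G(Y(z),P(z)).$$
The set $N(z)$ consists of the offers that are withheld, and $Y(z)$ of those that are taken up. The offers $X\setminus N(z)$ are fair. Indeed, if $x\in N(z)$ and $x\succ u$, then $z_u\ge z_x\ge2x>2u$, so $u\in N(z)$.

We check the hypothesis of Lemma 2. Suppose $z$ equals $c$ on $B$, and these coordinates are raised to $c+1$. The $2d$ thresholds $2x-1$ and $2x$ are distinct, so at most one is crossed. If none is crossed, $F$ is unchanged. If $P$ gains an element, (b) applies. If $N$ gains an element, one individual loses one offer. By the single-swap property, $Y$ then gains at most one element and loses at most one, and Step 1 applies. In every case $F$ changes by an elementary vector.

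**Step 3. The solution is a zero.** Take $z^*$ from Lemma 2, and write $N,P,Y$ for the corresponding sets. Let $W=Y\cup P$ and
$$T=R(W)\cup\{u:\ x\succ u\text{ for some }x\in R(W)\}.$$
The set $T$ is closed downward under $\succ$, so $z'=2d\,\mathbf 1_T$ belongs to $Q$. Since the rules respect the priorities, $T\cap H(W)=\varnothing$.

- If $F_x(z^*)>0$, then $x\in Y\cap R(W)$. So $x\notin N$ and $x\in T$, which gives $z_x^*<2x\le2d=z'_x$.
- If $F_x(z^*)<0$, then $x\in H(W)\setminus Y$. So $x\in P$ and $x\notin T$, which gives $z_x^*\ge1>0=z'_x$.

Every non-zero coordinate of $F(z^*)$ thus contributes positively to $F(z^*)\cdot(z'-z^*)$. By (3), $F(z^*)=0$, that is, $H(Y\cup P)=Y$. Since $N\subseteq P$, consistency gives $H(Y\cup N)=Y$. This is (2) for the offers $X\setminus N$. ∎

### Theorem 3

We describe a simple institution by the list of its acceptable individuals in priority order. Unless stated otherwise, lists are empty and individuals choose nothing. We use two kinds of unit-demand individuals.

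- One who **ranks** $(a,b)$ chooses $a$ if it is offered, otherwise $b$ if it is offered, and otherwise nothing.
- One who **wants $s$ with decoy $t$** chooses $s$ if both $s$ and $t$ are offered, and otherwise nothing.

At a clearing profile, a simple institution makes an offer to the first person on its list, since it would otherwise be vacant.

*Proof.* In each case we construct a problem, suppose that $A$ clears it, and derive a contradiction. Write $\mu=\mu_A$.

**Part 1. The conditions on institutions are necessary.** Let $s$ be the given institution and let $t\ne s$. Either condition, if it fails, fails for a pair of sets $J$ and $J+x$ with $x\notin J$. Then $Ch_s(J+x)\ne Ch_s(J)$, so consistency gives $x\in Ch_s(J+x)$.

Let every member of $J$ choose $s$ whenever it is offered. Individuals outside $J+x$ choose nothing. Put $W=\mu(s)\cup(I_s\setminus A_s)$. Then $J\subseteq W$ and $Ch_s(W)=\mu(s)\subseteq J+x$. By consistency, one of the following holds:

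(α) $x\in W$ and $\mu(s)=Ch_s(J+x)$, so $x$ chooses $s$;

(β) $x\notin W$ and $\mu(s)=Ch_s(J)$, so $x$ is offered $s$ and declines it.

**Case 1. Substitutability fails.** This case follows the standard construction of Hatfield and Milgrom (2005). There is $y\in J$ with $y\in Ch_s(J+x)\setminus Ch_s(J)$. Let $t$ have the list $(y,x)$. Let $y$ rank $(s,t)$ and let $x$ rank $(t,s)$.

Under (α), both $x$ and $y$ enroll at $s$. Then $t$ is vacant and makes an offer to $x$, who would choose it. Under (β), $y$ does not enroll at $s$ and so chooses $t$. Since $x$ declines $s$, she also chooses $t$, which is overfull.

**Case 2. Size monotonicity fails.** Here $|Ch_s(J+x)\cap J|\le|Ch_s(J)|-2$. So there are distinct $y_1,y_2\in Ch_s(J)\setminus Ch_s(J+x)$. Let $t$ have the list $(y_1,y_2,x)$. Let $y_1$ and $y_2$ rank $(s,t)$, and let $x$ want $s$ with decoy $t$.

Under (α), $x$ is offered $t$. By fairness so are $y_1$ and $y_2$. Neither enrolls at $s$, so both choose $t$, which is overfull. Under (β), $y_1$ and $y_2$ enroll at $s$. Then $t$ is vacant and makes an offer to $x$, who would therefore choose $s$.

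**Part 2. The single-swap property is necessary.** Suppose $C_i$ violates it at $M$ and $s$. Put $i$ first on the list of every institution in $M$, and on no list outside $M+s$. Her menu is then $M$ or $M+s$.

**Case 1. There are distinct $a,b\in C_i(M+s)\setminus C_i(M)$.** For each $r\in\{a,b\}\setminus\{s\}$, take a separate individual $y_r$ who ranks $(r,s)$, and give $r$ the list $(i,y_r)$. The list of $s$ consists of these one or two individuals, followed by $i$.

If $i$ is offered $s$, she takes $a$ and $b$. Each $y_r$ is offered $s$ by fairness and cannot enroll at $r$, so she chooses $s$. Counting $i$ herself when $s\in\{a,b\}$, two individuals enroll at $s$. If $i$ is not offered $s$, each $y_r$ must be offered $r$, which would otherwise be vacant. She takes it, so $s$ is vacant while excluding $i$.

**Case 2. There are distinct $a,b\in C_i(M)\setminus C_i(M+s)$.** Take three further individuals. Let $w$ rank $(a,b)$, and let $y_1$ and $y_2$ want $s$ with decoy $b$. The lists are
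$$a:(i,w),\qquad b:(i,w,y_1,y_2),\qquad s:(y_1,y_2,i).$$

If $i$ is offered $s$, she takes neither $a$ nor $b$. Then $w$ is offered $a$ and takes it, so $b$ is vacant and makes offers to $y_1$ and $y_2$. Both are offered $s$ by fairness, and both choose it, so $s$ is overfull. If $i$ is not offered $s$, she fills $a$ and $b$. Then $w$ can be offered neither, so by fairness $y_1$ and $y_2$ are not offered $b$. Thus $s$ is vacant while excluding $i$. ∎

### Theorem 4

An instance of PURE-CIRCUIT consists of a set $V$ of nodes and a set of gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. A solution is a map $\xi:V\to\{0,1,\bot\}$ satisfying all gates:

- NOR, with inputs $u,v$ and output $w$: if $\xi(u)=\xi(v)=0$, then $\xi(w)=1$; if either input has value $1$, then $\xi(w)=0$.
- PURIFY, with input $u$ and outputs $v,w$: at least one output has value in $\{0,1\}$; if $\xi(u)\in\{0,1\}$, then $\xi(v)=\xi(w)=\xi(u)$.

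Finding a solution is PPAD-complete (Deligkas, Fearnley, Hollender and Melissourgos 2022).

*Proof.* **Part 1. Hardness.** Build a directed graph containing $V$. A NOR gate contributes arcs $u\to w$ and $v\to w$. A PURIFY gate contributes a new vertex $t$ and arcs $u\to t$, $t\to v$ and $t\to w$.

Each vertex is a simple institution. For each arc $r\to s$, create two individuals who want $s$ with decoy $r$. The list of $s$ begins with the individuals of the arcs entering $s$. The rest of the list, its **tail**, consists of a private dummy individual who chooses nothing, followed by the individuals of the arcs leaving $s$, arc by arc.

Everyone appears on at most two lists. For each individual, there is at most one institution that she ever chooses. Such a choice function is weakly acyclic and acceptable-consistent.

Take clearing cut-offs. Put $\xi(s)=1$ if the whole tail of $s$ is offered $s$, put $\xi(s)=0$ if none of it is, and put $\xi(s)=\bot$ otherwise. Call an arc $r\to s$ **on** if both its individuals are offered $r$, and **off** if neither is. All arcs leaving $r$ are on if $\xi(r)=1$, and all are off if $\xi(r)=0$. By fairness, at most one arc leaving $r$ is neither on nor off. We also have:

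- If some arc entering $s$ is on, then $\xi(s)=0$. Otherwise both individuals of that arc would be offered $s$ and choose it.
- If all arcs entering $s$ are off, then $s$ is vacant, so $\xi(s)=1$.

These facts give the NOR conditions. For a PURIFY gate, $\xi(u)\in\{0,1\}$ implies $\xi(t)=1-\xi(u)$, and hence $\xi(v)=\xi(w)=\xi(u)$. In any case, one of the two arcs leaving $t$ is on or off. It is the only arc entering its head, so that head has value $0$ or $1$. Thus $\xi$ restricted to $V$ is a solution.

**Part 2. Membership.** Finding an approximate fixed point of a polynomial-time computable self-map of a box, with a polynomial Lipschitz constant, is in PPAD (Etessami and Yannakakis 2010).

Use $Q$ and $F$ from the proof of Theorem 2. Since $F$ takes values in $\{-1,0,1\}^d$, we have $\|\hat F(y)-\hat F(z)\|_\infty\le2\|y-z\|_1$. Both $\hat F$ and $\Pi$ are computable in polynomial time, the latter by convex quadratic programming. Put $\delta^0=\frac1{4d}\mathbf 1$, and define on $[0,2d]^d$
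$$\Phi(w)=\Pi\big(\Pi(w)+\hat F(\Pi(w))+\delta^0\big).$$
Find $w$ with $\|\Phi(w)-w\|_2\le\eta=1/(13d^2)$, and let $y=\Pi(w)$ and $z=\Phi(w)$. Since $\Pi$ is non-expansive and fixes $z$, we have $\|y-z\|_2\le\eta$.

The vector $y+\hat F(y)+\delta^0-z$ lies in the normal cone at $z$. It equals $\hat F(z)+\delta$ for some $\delta$ with $\|\delta-\delta^0\|_\infty\le3d\eta<\frac1{4d}$. So (4) holds with $\delta\in(0,\frac1{2d})^d$. Rounding $z$ gives a solution of (3), and hence clearing cut-offs. ∎

### Theorem 5

We use the following consequence of Babichenko and Rubinstein (2017, Theorem 2.2 of the arXiv version). There is a constant $\varepsilon>0$ such that finding an $\varepsilon$-Nash equilibrium of an $m$-player game, with two actions per player and payoffs in $[0,1]$, requires $2^{\Omega(m)}$ bits of communication. Here each player initially knows only her own payoff function, and the protocol must succeed with probability at least $2/3$. Shared randomness does not affect this bound: after payoffs are rounded to constant precision, it can be removed at a cost of $O(m)$ bits and an arbitrarily small constant loss in success probability (Newman 1991).

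*Proof.* Take such a game, with actions $\{0,1\}$ and payoffs $u_k$. Let $\Delta_k(b)=u_k(1,b_{-k})-u_k(0,b_{-k})$, which does not depend on $b_k$. Extend $\Delta_k$ to mixed profiles $x\in[0,1]^m$ by taking expectations.

**Step 1. The market.** Let $T$ be an even integer, specified below. For each player $k$, create an institution $k$ with $T/2$ seats and a group $G_k$ of $T$ individuals. Using shared randomness, draw independent uniform numbers $\theta_{il}\in(0,1)$ for every individual $i$ and institution $l$. They are almost surely distinct.

Institution $k$ finds everyone acceptable. It ranks $G_k$ first, in a fixed order, and then the outsiders in increasing order of $\theta_{ik}$. An individual $i\in G_k$ with menu $M$ chooses $k$ if
$$k\in M\qquad\text{and}\qquad\theta_{ik}\le\tfrac12\big(1-\Delta_k(\mathbf 1_M)\big),$$
and otherwise chooses nothing. She never chooses an institution other than $k$, so her choice function is weakly acyclic and acceptable-consistent. Player $k$ can simulate every member of $G_k$.

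**Step 2. A uniform estimate.** For $x\in[0,1]^m$, define $b^i(x)\in\{0,1\}^m$ by setting $b^i_l(x)=1$ exactly when $\theta_{il}\le x_l$. Let $W_k(x)$ be the fraction of individuals $i\in G_k$ with
$$\theta_{ik}\le\tfrac12\big(1-\Delta_k(b^i(x))\big).$$
Its expectation is $w_k(x)=\frac12(1-\Delta_k(x))$.

Put $\eta=\varepsilon/8$ and $K=\lceil m/\eta\rceil$. For $y$ in the grid $\{0,\frac1K,\dots,1\}^m$, let $E_k(y)$ be the fraction of $i\in G_k$ with $\theta_{il}\in(y_l,y_l+\frac1K]$ for some $l$. Its expectation is at most $\eta$. By Hoeffding's inequality and a union bound,
$$|W_k(y)-w_k(y)|\le\eta\qquad\text{and}\qquad E_k(y)\le2\eta$$
hold for all $k$ and all grid points, except with probability at most $3m(K+1)^me^{-2T\eta^2}$. Choose $T=O(m\log m)$ so that this probability is at most $1/12$.

Assume these inequalities hold. Round any $x$ down to a grid point $y$. Then $|W_k(x)-W_k(y)|\le E_k(y)\le2\eta$ and $|w_k(x)-w_k(y)|\le\|x-y\|_1\le\eta$. Hence
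$$|W_k(x)-w_k(x)|\le\varepsilon/2\qquad\text{for all }k\text{ and all }x\in[0,1]^m. \tag{7}$$

**Step 3. Cut-offs give an equilibrium.** Take clearing cut-offs. Put $x_k=0$ if no outsider is offered $k$, and $x_k=1$ if everyone is. Otherwise, let $x_k$ be the largest $\theta_{ik}$ among outsiders who are offered $k$. In every case, an outsider $i$ is offered $k$ exactly when $\theta_{ik}\le x_k$. So $W_k(x)$ is the fraction of $G_k$ that would accept an offer from $k$, given their other offers.

If $\Delta_k(x)>\varepsilon$, then $W_k(x)<\frac12$ by (7). Institution $k$ has a vacancy, so $x_k=1$. If $\Delta_k(x)<-\varepsilon$, then $W_k(x)>\frac12$. Institution $k$ cannot make offers to all of $G_k$, so $x_k=0$. Thus no player can gain more than $\varepsilon$ by deviating from $x$.

Simulating the protocol therefore yields an $\varepsilon$-Nash equilibrium with probability at least $\frac{11}{12}\cdot\frac34>\frac23$, with no further communication. The market has $m$ institutions and $mT=O(m^2\log m)$ individuals, and the lower bound follows. ∎
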